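\documentclass[11pt,leqno]{amsart}
\usepackage{enumerate,amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\h}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tR}{\widetilde R}
\newcommand{\vt}{\vartheta}
\newcommand{\tn}[1]{[\![#1]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We study endpoint Strichartz and uniform resolvent estimates for $H=-\Delta+V$ with an arbitrary real potential $V\in L^{n/2}(\R^n)$. Eigenvalues, zero energy resonances and trapping are all allowed. For $n\ge4$ and $0<\eps\le\frac12$ we construct a subspace $X$ of dimension at most $(\|V\|_{n/2}+\eps^{-1})^{C(n)}$, modulo which the resolvent and the Duhamel operator of $H$ are within $\eps$ of the free ones at all energies. In particular,
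$$
\int_\R \inf_{\phi\in X}\|e^{-itH}f-\phi\|_{\frac{2n}{n-2}}^2\,dt\le (S_n^2+2\eps)\|f\|_2^2,
$$
where $S_n$ is the sharp constant for $V=0$. In three dimensions the estimates hold with a constant independent of $V$, but the difference from the free resolvent cannot in general be made small. We deduce a bound on the number of metastable states and a local decay estimate for the wave equation.
\end{abstract}

\title[Strichartz estimates modulo finite rank]{Strichartz estimates modulo finite rank for Schr\"odinger operators with arbitrary scaling-critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $n\ge3$, $p=\frac{2n}{n+2}$ and $p'=\frac{2n}{n-2}$. The free Schr\"odinger evolution on $\R^n$, its Duhamel operator $\Gamma_0F(t)=\int_{-\infty}^te^{i(t-s)\Delta}F(s)\,ds$ and the resolvent $R_0(z)=(-\Delta-z)^{-1}$ satisfy
\begin{equation}\label{free}
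\|e^{it\Delta}f\|_{L^2_tL^{p'}_x}\le S_n\|f\|_2,\quad
\|\Gamma_0F\|_{L^2_tL^{p'}_x}\les\|F\|_{L^2_tL^p_x},\quad
\|R_0(z)\|_{L^p\to L^{p'}}\les1 .
\end{equation}
The first two bounds are the endpoint Strichartz estimates of Keel and Tao \cite{KT}, and we take $S_n$ to be the sharp constant. The third is the uniform Sobolev inequality of Kenig, Ruiz and Sogge \cite{KRS}.

Many authors have extended \eqref{free} to $H=-\Delta+V$ with $V$ real, after projecting away from the eigenfunctions. Rodnianski and Schlag \cite{RS} treated non-endpoint Strichartz estimates for $|V|\les\la x\ra^{-2-}$. The scaling-critical class $L^{n/2}$ was reached by Goldberg \cite{Gol1}, Beceanu \cite{Bec} and Mizutani \cite{Miz}. These results assume that zero is a regular point of the spectrum. Without that assumption, estimates for $L^{n/2}$ potentials are known at energies bounded away from zero \cite{IS,HS}.

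An eigenvalue or a resonance at zero slows the decay \cite{JK,Jen}. Erdo\u{g}an, Goldberg and Green \cite{EGG} showed that in four dimensions the slowest part of the low energy evolution is an operator $F_t$ of rank at most two. For other dimensions see \cite{ES,Yaj,GG}, and see \cite{Rev} for the subtraction of a three dimensional resonance in reversed space-time norms. These works assume pointwise decay of $V$, and their constants depend on $V$ itself, not only on its size. Rodnianski and Tao \cite{RT} obtained limiting absorption bounds that depend only on the size of $V$, at the price of constants that blow up at zero energy.

Our aim is to show that every obstruction to \eqref{free} is of finite rank, uniformly in the potential. This includes obstructions that are not spectral, such as near-resonances and states trapped for a long but finite time. For a finite dimensional $X\subset L^{p'}$ write
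$$
\|u\|_{L^{p'}/X}=\inf_{\phi\in X}\|u-\phi\|_{p'},\qquad X^\perp=\{F\in L^p:\la F,\phi\ra=0\text{ for all }\phi\in X\}.
$$
We define $H$ as a form sum on $H^1$, and denote its resolvent and Duhamel operator by $R_V(z)$ and $\Gamma_V$.

\begin{theorem}\label{thm:main}
There is a constant $C$ depending only on $n$ with the following property. For each real $V\in L^{n/2}(\R^n)$ and $0<\eps\le\frac12$ there is a subspace $X\subset L^{p'}$ with
$$
\dim X\le(\|V\|_{n/2}+\eps^{-1})^C
$$
such that:
\begin{enumerate}[i)]
\item If $n\ge4$, then for all $z\notin\R$, $F\in C_c^\infty(\R;X^\perp)$ and $f\in H^1$,
\begin{align}
\|R_V(z)-R_0(z)\|_{X^\perp\to L^{p'}/X}&\le\eps,\label{res}\\
\|\Gamma_VF-\Gamma_0F\|_{L^2_t(L^{p'}/X)}&\le\eps\|F\|_{L^2_tL^p_x},\label{inh}\\
\|e^{-itH}f\|^2_{L^2_t(L^{p'}/X)}&\le(S_n^2+2\eps)\|f\|_2^2.\label{hom}
\end{align}
\item If $n=3$, the same bounds hold with $C$ in place of $\eps$ on the right hand sides.
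\end{enumerate}
\end{theorem}

Thus each solution is a curve in one fixed finite dimensional space, plus a remainder whose Strichartz norm is bounded independently of $V$. The estimates are integrated in time. The $L^1\to L^\infty$ bound can fail for $n\ge4$ even when $V$ is bounded and compactly supported \cite{GV}, and we do not consider it.

The space $X$ contains all bound states, whose number is $O(\int|V|^{n/2})$ by the Cwikel--Lieb--Rozenblum (CLR) inequality \cite[Theorem XIII.12]{RS4}. We do not know the best exponent in the bound for $\dim X$, but it is larger than the CLR exponent. The distinction between $n=3$ and $n\ge4$ is also necessary.

\begin{prop}\label{prop:sharp}
\begin{enumerate}[i)]
\item For $n=3$ there are a bounded compactly supported $V$ and an $\eps>0$ such that \eqref{res} fails for every finite dimensional $X$.
\item Fix $n\ge 3$ and $C_0$. There are $V\ge0$ with $\mu=\int V^{n/2}$ arbitrarily large such that every $X$ satisfying \eqref{hom} with the constant $C_0$ has $\dim X\gtrsim(\mu/\log\mu)^{\frac n{n-1}}$.
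\end{enumerate}
\end{prop}

If the constants are allowed to depend on $V$, the smallest $X$ can be identified. Let $X_{\min}$ be the span of the negative energy eigenfunctions and the solutions $\psi\in\dot H^1$ of $H\psi=0$. The latter are the eigenfunctions and resonances at zero.

\begin{theorem}\label{thm:min}
Let $V\in L^{n/2}$ be real, $n\ge3$, and let $X\subset L^{p'}$ be finite dimensional. Then \eqref{hom} holds with some constant if and only if $X\supset X_{\min}$. In that case \eqref{res} and \eqref{inh} also hold with some constant.
\end{theorem}

Theorem~\ref{thm:main} gives a CLR-type bound for metastable states at all energies. Note that $|U|^{2/n}$ is the time a free wave can spend in a ball of volume $|U|$.

\begin{corollary}\label{cor:count}
There are $c,C>0$ depending only on $n\ge3$ such that the following holds. Let $U\subset\R^n$ have finite measure, and let $\psi_1,\dots,\psi_m$ be orthonormal with
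$$
\|\psi_j\|_{L^2(U)}\ge\tfrac12,\qquad \|(H-E_j)\psi_j\|_2\le c|U|^{-2/n}
$$
for some $E_j\in\R$. Then $m\le(2+\|V\|_{n/2})^C$.
\end{corollary}

The same subspace works for the wave equation. Let $P_+=1_{(0,\infty)}(H)$ and $H_+=HP_+$.

\begin{theorem}\label{thm:wave}
Let $X$ be as in Theorem~\ref{thm:main}, and let $u_{tt}+Hu=0$ with $u(0)=f\in H^1$ and $u_t(0)=g\in L^2$. Then for all $W\in L^n$,
$$
\int_\R\inf_{\phi\in X}\|W(u(t)-\phi)\|_2^2\,dt\le C(n)\|W\|_n^2\big(\|H_+^{1/4}f\|_2^2+\|H_+^{-1/4}P_+g\|_2^2\big).
$$
\end{theorem}

The proofs begin with the formula
\begin{equation}\label{laplace}
R_V(E+i\eta)=i\int_0^\infty e^{itE}e^{-\eta t}e^{-itH}\,dt,\qquad\eta>0,
\end{equation}
which reduces \eqref{inh} to a Fourier multiplier bound on each dyadic interval of energies. No expansion at zero energy is used. At all but boundedly many scales, $V$ consists of a negligible part and a few point-like wells, and an eigenvalue count based on Hardy's inequality shows that the wells do not trap. At each remaining scale, a differential inequality confines the singular behavior of the resolvent to boundedly many energies.

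Several ingredients have well-known antecedents. The differential inequality is in the spirit of Mourre \cite{Mou}, though no conjugate operator appears. It quantifies Agmon's principle \cite{Agm} that a source with no far field produces an $L^2$ solution, in the $L^p$ form due to Goldberg \cite{Gol2}. Control of a solution outside a ball by its flux is used in \cite{Burq}, and gluing with an absorbing potential in \cite{DV}. The special role of $n=3$ reflects the existence of point interactions \cite{AGHH}.

In Section~\ref{sec:res} we collect estimates for the free resolvent and divide the energy scales into two kinds. These are treated in Sections~\ref{sec:first} and \ref{sec:second}. Section~\ref{sec:evol} sums over the scales and proves Theorem~\ref{thm:main}, Corollary~\ref{cor:count} and Theorem~\ref{thm:wave}. Section~\ref{sec:spec} constructs the subspace needed at zero energy and proves Theorem~\ref{thm:min} and Proposition~\ref{prop:sharp}.

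\section{Resolvent estimates at a fixed scale}\label{sec:res}

Put $M=\|V\|_{n/2}+\eps^{-1}\ge2$. The letter $C$ and all implicit constants depend only on $n$. The letter $L$ stands for a quantity of the form $M^{C}$, which may change from line to line. We write $z=E+i\eta$ and
$$
\Omega=\{\tfrac12\le E\le5,\ 0<\eta\le1\},\qquad \vt=\frac2{n+1},\qquad \frac1r=\frac12+\vt,\qquad\gamma=\frac1{2n^2}.
$$

Let $I$ be an interval, by default any subinterval of $[\frac12,5]$. If $u(E)$ takes values in a Banach space $Z$, let $\tn{u}_Z$ be the $L^2(\R;Z)$ norm of $(2\pi)^{-1/2}\int_Ie^{-itE}u(E)\,dE$. We write $\tn u_q$ when $Z=L^q$. For an operator-valued function $m(z)$, let $\|m\|_{\cM(Z,Z')}$ be the norm of the Fourier multiplier $1_I(E)m(E+i\eta)$ from $L^2(\R;Z)$ to $L^2(\R;Z')$. Bounds in which $\eta$ does not appear are uniform in $0<\eta\le1$.

This norm is submultiplicative and invariant under transposition. It dominates $\sup_I\|m\|$ for continuous $m$, and equals it when both spaces are Hilbert. If $Z$ is a Hilbert space or a subspace of $L^p$, then cutoffs to intervals are uniformly bounded on $L^2(\R;Z)$. Writing $m$ as the integral of its derivative, we get
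\begin{equation}\label{M1}
\|m\|_{\cM(Z,Z')}\les\sup_I\|m\|+\int_I\|m'\|\,dE.
\end{equation}
If $Z$ is Hilbert, we may divide $I$ into intervals of length at most $\sigma$ and use Plancherel and Cauchy--Schwarz to obtain
\begin{equation}\label{M2}
\|m\|_{\cM(Z,Z')}\les(1+|I|/\sigma)^{1/2}\sup_I\big(\|m\|+\sigma\|m'\|\big).
\end{equation}
Since $e^{-\eta|t|}$ is an average of characters and $2i\eta R_0R_0^*=R_0-R_0^*$, \eqref{free} and \eqref{laplace} give
\begin{equation}\label{KT}
\|R_0\|_{\cM(L^p,L^{p'})}\les1,\qquad\|R_0\|_{\cM(L^2,L^{p'})}\les\eta^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:KRS}
For $|z|\sim1$, $\eta>0$ and $j=1,2$ we have $\|R_0(z)^j\|_{L^q\to L^{q'}}\les1$, where $\frac1q=\frac12+\frac j{n+1}$. In particular $q=r$ when $j=2$.
\end{lemma}

\begin{proof}
We use the analytic family $(-\Delta-z)^{-\zeta}$ of \cite{KRS}. For $\Re\zeta=0$ its $L^2$ norm is at most $e^{\pi|\Im\zeta|}$. Its kernel is
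$$
\frac{2^{1-\zeta}}{(2\pi)^{n/2}\Gamma(\zeta)}\Big(\frac{|x|}{\sqrt{-z}}\Big)^{\nu}K_\nu(\sqrt{-z}\,|x|),\qquad\nu=\zeta-\frac n2 .
$$
When $\Re\zeta=\frac{n+1}2$ we have $\Re\nu=\frac12$. The kernel is then $O(e^{C|\Im\zeta|})$, by the formula
$$
K_\nu(s)=\sqrt{\frac{\pi}{2s}}\,\frac{e^{-s}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-t}t^{\nu-\frac12}\Big(1+\frac t{2s}\Big)^{\nu-\frac12}dt .
$$
Stein's interpolation theorem gives the result at $\zeta=j$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $|I|\le5\delta$ with $\delta\le1$, and let $z_0\in I+i\delta$. Let $Z$ be a Hilbert space and $\Phi:Z\to L^r\cap L^p$ a linear map with $\|\Phi\|_{Z\to L^r}+\|R_0(z_0)\Phi\|_{Z\to L^2}\le\beta$. Then for $0<\eta\le\delta$,
$$
\|R_0^2\Phi\|_{\cM(Z,L^{p'})}\les\beta\delta^{\frac12}\eta^{-1+\frac1{2n}},\qquad
\|(R_0-R_0(z_0))\Phi\|_{\cM(Z,L^{p'})}\les\beta\delta^{\frac12+\frac1{2n}}.
$$
\end{lemma}

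\begin{proof}
For a unit vector $\phi$, Lemma~\ref{lem:KRS} shows that $\la R_0(z)\Phi\phi,\Phi\phi\ra$ is Lipschitz in $z$ with constant $C\beta^2$. Comparing its imaginary parts at $z$ and $z_0$ gives $\eta\|R_0(z)\Phi\phi\|_2^2\les\delta\beta^2$. Hence
$$
\|R_0^2\Phi\|_{\cM(Z,L^2)}\les\beta\delta^{\frac12}\eta^{-\frac32}.
$$
Lemma~\ref{lem:KRS}, Cauchy's estimate and \eqref{M2} with $\sigma=\eta$ give
$$
\|R_0^2\Phi\|_{\cM(Z,L^{r'})}\les\beta\delta^{\frac12}\eta^{-\frac12}.
$$
H\"older's inequality with weights $\frac{n-1}{2n}$ and $\frac{n+1}{2n}$ proves the first claim. For the second, integrate the first from height $\eta$ to height $\delta$, and use \eqref{M1} at height $\delta$.
\end{proof}

\begin{lemma}\label{lem:W}
For $W\in L^n$ we have $\|R_0^2W\|_{\cM(L^2,L^{p'})}\les\|W\|_n\eta^{-1+\gamma}$.
\end{lemma}

\begin{proof}
Let $\|W\|_n=1$. Write $W=W_1+W_2$, where $W_1$ is the part with $|W|>\eta^{(n+1)\gamma}$. Then $\|W_1\|_{(n+1)/2}\le\eta^{-(n-1)\gamma}$ and $\|W_2\|_{n+1}\le\eta^\gamma$. Lemma~\ref{lem:free} with $\delta=1$ handles $W_1$, because $\frac1{2n}-(n-1)\gamma=\gamma$. Lemma~\ref{lem:KRS} with $j=1$ gives $\|R_0W_2\|_{L^2\to L^2}\les\eta^{\gamma-1/2}$, and the other factor $R_0$ costs $\eta^{-1/2}$ by \eqref{KT}.
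\end{proof}

The next lemma is proved in Section~\ref{sec:spec}. Here $G_0=(-\Delta)^{-1}:L^p\to\dot H^1$.

\begin{lemma}\label{lem:zero}
There are a conjugation invariant subspace $X_0\subset\dot H^1$ with $\dim X_0\le L$ and a linear map $G_V:X_0^\perp\to\dot H^1$ such that
$$
HG_VF=F,\qquad\|\nabla(G_V-G_0)F\|_2\les\eps\|F\|_p .
$$
Moreover, with $Y=L^{p'}/X_0$,
\begin{equation}\label{sob}
\|u\|_Y\les\|H_+^{1/2}u\|_2,\qquad u\in H^1.
\end{equation}
In particular $\|u\|_Y^2\les\|u\|_2\|Hu\|_2$ on the domain of $H$.
\end{lemma}

We next locate the places where $V$ is not small. Three parameters will be used: a small $c_0=c_0(n)$, then a small $\tau=M^{-C}$ depending on $c_0$, and then a large $D=M^C$ depending on both. The implicit constants do not depend on these choices. Put $\rho=\frac1{100}$, $N=\eps^{-2}$ and $\rho_1=\frac12\rho e^{-2N}$.

Every dyadic cube with $\int_Q|V|^{n/2}\ge\tau$ contains a minimal one, and the minimal ones are disjoint. We call their midpoints, together with the origin, the \emph{centers}. There are $J\le1+M^{n/2}/\tau\le L$ centers, and
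\begin{equation}\label{cubes}
\int_Q|V|^{n/2}<\tau\quad\text{for every dyadic cube $Q$ containing no center.}
\end{equation}
For a center $x_0$ and $s>0$, let $\nu_{x_0}(s)$ be the number of negative eigenvalues of $H-W_s$, where
$$
W_s(x)=\min\Big(s,\frac{(n-2)^2}{8|x-x_0|^2}\Big).
$$
Hardy's inequality gives $H-W_s\ge-\frac12\Delta+V$. So $\nu_{x_0}$ is nondecreasing and, by the CLR inequality, bounded by $L$.

\begin{defin}
A scale $k\in2^{\mathbb Z}$ is of the first kind if
\begin{enumerate}
\item no distance between two centers lies in $[\rho_1/k,D/k]$, and
\item $\nu_{x_0}(k^2/4)=\nu_{x_0}(16k^2)$ for every center $x_0$.
\end{enumerate}
Otherwise it is of the second kind.
\end{defin}

\noindent{\bf Remarks. i)} Condition (1) fails for $O(J^2(N+\log D))$ scales and condition (2) for at most $3JL$ scales. Hence there are at most $L$ scales of the second kind.\\
{\bf ii)} The scale $k$ accounts for the energies $k^2\le E\le4k^2$. The constructions above and the $\cM(L^p,L^{p'})$ norm of the resolvent are compatible with the rescaling $V\mapsto k^{-2}V(\cdot/k)$. We therefore take $k=1$ until the end of Section~\ref{sec:second}.\\
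{\bf iii)} At a scale of the first kind, the centers form clusters of diameter less than $\rho_1$ at mutual distances greater than $D$.
\medskip

Let $\{x_j\}$ consist of one center from each cluster if the scale is of the first kind, and of all the centers otherwise. Set
$$
B_s=\bigcup_jB(x_j,s\rho),\quad b=1_{B_8},\quad\h=L^2(B_8),\quad V^\flat=V1_{\R^n\setminus B_2},\quad w=|V^\flat|^{1/2}.
$$
Then $|B_8|\le L$. Fix $0\le\chi\le1$, equal to $1$ on $B_3$ and supported in $B_4$, with derivatives of size $O(1)$.

All centers lie in $B_1$, so \eqref{cubes} gives $\int_Qw^n\les\tau$ on every unit cube $Q$. By Sobolev's inequality on unit cubes,
\begin{equation}\label{form}
\|wu\|_2\les\tau^{1/n}\|u\|_{H^1}.
\end{equation}
In particular the Caccioppoli inequality holds uniformly: if $u\in H^1$ and $(-\Delta+V^\flat-z)u=f$ in the $\rho$-neighborhood $U'$ of a set $U$, with $z\in\Omega$, then
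\begin{equation}\label{cac}
\|\nabla u\|_{L^2(U)}\les\|u\|_{L^2(U')}+\|f\|_{L^2(U')}.
\end{equation}

\begin{lemma}\label{lem:small}
For a suitable $\tau=M^{-C}$ we have $\|R_0w\|_{\cM(L^2,L^{p'})}\le c_0M^{-2}$. Consequently
$$
\|R_0V^\flat\|_{\cM(L^{p'},L^{p'})}=\|V^\flat R_0\|_{\cM(L^p,L^p)}\le c_0\eps,
$$
and the resolvent of $-\Delta+V^\flat$ is given by the convergent Neumann series
$$
R^\flat=(1+R_0V^\flat)^{-1}R_0=R_0(1+V^\flat R_0)^{-1}.
$$
\end{lemma}

\begin{proof}
For $\sigma\le\eta\le1$, both $R_0$ and $R_0^2$ map $H^{-1}$ to $H^1$ with norm $O(\sigma^{-2})$. By \eqref{form} and \eqref{M1}, the norm in question is then $O(\sigma^{-2}\tau^{1/n})$. For $\eta<\sigma$, integrating Lemma~\ref{lem:W} adds $O(M^{1/2}\sigma^\gamma)$. Choose first $\sigma$ and then $\tau$. The rest follows from $\|w\|_n\le M^{1/2}$.
\end{proof}

We also require $N\tau\le\eps^{n/2}$. The cost of localizing to $B_8$ is measured by
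$$
K=1+\sup_{0<\eta\le1}\|R_0b\|_{\cM(\h,L^{p'})}+\|b\|_{\dot H^1\to L^2},\qquad I=[\tfrac12,5].
$$
H\"older's inequality and \eqref{KT} give $K\le L$.

\begin{lemma}\label{lem:out}
Let $z\in\Omega$, $u\in H^1$ and $(H-z)u=f\in\h$. Put $g=(1-\chi)f+[\Delta,\chi]u\in\h$. Then $\|g\|_2\les\|f\|_2+\|bu\|_2$ and
\begin{equation}\label{ext}
(1-\chi)u=R^\flat g=R_0\big(g-V^\flat(1-\chi)u\big).
\end{equation}
If $f$ and $u$ depend on $E$, then $\tn u_Y\les K(\tn f_2+\tn{bu}_2)$.
\end{lemma}

\begin{proof}
The identity holds because $V=V^\flat$ outside $B_2$. By \eqref{cac}, both $g$ and $H\chi u=\chi f+z\chi u-[\Delta,\chi]u$ have norm $O(\|f\|_2+\|bu\|_2)$. We bound $\chi u$ by \eqref{sob} and Plancherel's theorem in the domain of $H$. We bound $R^\flat g$ by Lemma~\ref{lem:small} and the definition of $K$.
\end{proof}

The last lemma of this section reduces a general source to one in $\h$.

\begin{lemma}\label{lem:par}
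For $F(E)\in L^p$ put $y=(R_0-G_0)F$. Then
\begin{equation}\label{ell}
\tn{R_0F}_{H^1(B_7)}+\tn y_{H^3(B_6)}\les K\tn F_p .
\end{equation}
On $X_0^\perp$ define
$$
\cP=\chi G_V+(1-\chi)R^\flat,\qquad\cQ=-z\chi G_V+[\Delta,\chi](R^\flat-G_V).
$$
Then $(H-z)\cP=1+\cQ$, and for $F(E)\in X_0^\perp$,
\begin{equation}\label{par}
\tn{\cQ F}_2+\tn{b\cP F}_2\les K\tn F_p,\qquad\tn{\cP F-R_0F+\chi y}_{p'}\les\eps\tn F_p .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $K$ and transposition, $\tn{bR_0F}_2+\tn{G_0F}_{H^1(B_8)}\les K\tn F_p$. Since $-\Delta y=zR_0F$, interior regularity bounds $y$ in $H^2(B_7)$. This bounds $R_0F$ in $H^1(B_7)$, and then $y$ in $H^3(B_6)$. These steps involve only Hilbert norms, so Plancherel's theorem gives \eqref{ell}.

The formula for $(H-z)\cP$ is a direct computation. The first bound in \eqref{par} follows from Lemma~\ref{lem:zero} and from \eqref{ell} applied to $(1+V^\flat R_0)^{-1}F$. For the second, note that
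$$
\cP F-R_0F+\chi y=\chi(G_V-G_0)F+(1-\chi)(R^\flat-R_0)F
$$
and use Lemmas~\ref{lem:zero} and \ref{lem:small}.
\end{proof}

\section{Scales of the first kind}\label{sec:first}

At these scales nothing has to be added to $X_0$. The result of this section is the following.

\begin{theorem}\label{thm:first}
At a scale of the first kind, $\|R_V-R_0\|_{\cM(X_0^\perp,Y)}$ is $O(\eps)$ if $n\ge4$ and $O(1)$ if $n=3$.
\end{theorem}

Let $b_j$ be the indicator function of $B(x_j,8\rho)$. We first use the separation of these balls.

\begin{lemma}\label{lem:sep}
For $z\in\Omega$ and $j\ne l$ we have $\|b_jR_0b_l\|\les D^{-1}$. If $D=M^C$ is large enough, then $J/D\le c_0^2$ and
$$
K\les1,\qquad\|bR_0b\|\les1,\qquad\|V^\flat R^\flat b\|_{\h\to L^p}\les c_0 .
$$
\end{lemma}

\begin{proof}
For $|x|\ge1$, the convolution kernels of $R_0$ and $\partial_zR_0$ are $O(|x|^{-\frac{n-1}2})$ and $O(|x|^{1-\frac{n-1}2})$. This gives the first bound. It also gives $\|bR_0b\|\les1+J/D$, and in the same way $\|b\|^2_{\dot H^1\to L^2}=\|bG_0b\|\les1+J/D$.

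For $s\ge2$, the multiplier $1_{s\le|x-x_j|<2s}R_0b_j$ has $\cM(\h,L^2)$ norm $O(s^{1/2})$. By \eqref{M2} with $\sigma=1/s$, its $\cM(\h,L^\infty)$ norm is $O(s^{1-n/2})$. So its $\cM(\h,L^{p'})$ norm is $O(s^{\frac1n-\frac12})=O(s^{-1/6})$. Therefore
$$
R_0b=\sum_j1_{B(x_j,D/2)}R_0b_j+O(JD^{-1/6})\quad\text{in }\cM(\h,L^{p'}).
$$
The terms of the sum have disjoint supports and $p'\ge2$, so $K\les1$.

Finally, $\|wR_0b_j\|\les c_0M^{-2}$ by Lemma~\ref{lem:small}. The same decomposition gives $\|wR_0b\|\les c_0M^{-2}$ for large $D$. Now use $V^\flat R^\flat=(1+V^\flat R_0)^{-1}V^\flat R_0$.
\end{proof}

The condition on $\nu_{x_j}$ excludes quasimodes inside the balls.

\begin{lemma}\label{lem:nojump}
If $u$ belongs to the domain of $H$ and is supported in $B_8$, then $\|u\|_2\le4\|(H-z)u\|_2$ for $z\in\Omega$.
\end{lemma}

\begin{proof}
We may assume that $u=b_ju$ and, since $H$ is self-adjoint, that $z=E$. Let $W_s$ be centered at $x_j$, so that $W_s=s$ on $B(x_j,8\rho)$ for $s\le16$. Let $q_E$ be the quadratic form of $H-W_E$. As forms,
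$$
H-W_{16}+\tfrac14b_j\le q_E\le H-W_{1/4}-\tfrac14b_j .
$$
Let $Z_-$ be the negative spectral subspace of $H-W_{1/4}$, and let $Z_+\subset H^1$ be the nonnegative spectral subspace of $H-W_{16}$. Then $q_E<-\frac14b_j$ on $Z_-\setminus\{0\}$ and $q_E\ge\frac14b_j$ on $Z_+$. By hypothesis $\dim Z_-=\operatorname{codim}Z_+$, so $H^1=Z_+\oplus Z_-$.

Write $u=u_++u_-$ and $v=u_+-u_-$. Then
$$
\Re\la(H-E)u,v\ra=q_E(u_+)-q_E(u_-)\ge\tfrac18\big(\|u\|_2^2+\|b_jv\|_2^2\big).
$$
The left side is at most $2\|(H-E)u\|_2^2+\frac18\|b_jv\|_2^2$.
\end{proof}

\begin{lemma}\label{lem:rellich}
For each $\alpha>0$ there is $C_\alpha\ge1$ such that, for $z\in\Omega$ and $h\in L^2(B(0,4\rho))$,
$$
\|R_0h\|^2_{L^2(5\rho<|x|<8\rho)}\le C_\alpha\Im\la R_0h,h\ra+\alpha\|h\|_2^2 .
$$
\end{lemma}

\begin{proof}
On $L^2(B(0,8\rho))$ the operator $R_0(z)$ is compact and extends norm continuously to $\overline\Omega$. If the lemma failed, a weak limit of unit vectors would give $z\in\overline\Omega$ and $h$ with $\Im\la R_0h,h\ra=0$ and $R_0h\ne0$ on the annulus. If $\eta>0$, the first condition forces $h=0$. If $\eta=0$, it says that the far field of $R_0h$ vanishes, so $R_0h=0$ for $|x|>4\rho$ by Rellich's theorem. Both cases are contradictory.
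\end{proof}

\begin{prop}\label{prop:first}
If $c_0$ is small enough, then $\|bR_V(z)b\|\les1$ for $z\in\Omega$.
\end{prop}

\begin{proof}
Let $f\in\h$, $u=R_Vf$ and $\beta=\|bu\|_2$. We may assume $\|f\|_2\le\beta$. Put $h=[\Delta,\chi]u$ and $h_j=b_jh$, so that $\|h\|_2\les\beta$. By \eqref{ext},
$$
(1-\chi)u=R_0h+v,\qquad v=R_0(1-\chi)f-R_0V^\flat R^\flat g .
$$
Lemma~\ref{lem:sep} and the identity $\eta\|R_0\phi\|_2^2=\Im\la R_0\phi,\phi\ra$ give
$$
\|bv\|_2+\eta^{1/2}\|v\|_2\les\|f\|_2+c_0\beta .
$$
Since $V$ is real, $\eta\|u\|_2^2=\Im\la u,f\ra\le\beta\|f\|_2$. Hence
$$
\sum_j\Im\la R_0h_j,h_j\ra\le\eta\|R_0h\|_2^2+CJD^{-1}\beta^2\les\beta\|f\|_2+c_0^2\beta^2 .
$$
We have $u=R_0h+v$ outside $B_4$, so Lemmas~\ref{lem:sep} and \ref{lem:rellich} yield
$$
\|u\|^2_{L^2(B_8\setminus B_5)}\les C_\alpha(\beta\|f\|_2+c_0^2\beta^2)+\alpha\beta^2 .
$$
On the other hand, apply Lemma~\ref{lem:nojump} to $u$ times a cutoff equal to $1$ on $B_6$ and supported in $B_7$. Together with \eqref{cac}, this gives $\beta\les\|f\|_2+\|u\|_{L^2(B_8\setminus B_5)}$. Choosing first $\alpha$ and then $c_0$ small, we conclude that $\beta\les\|f\|_2$.
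\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Lemma~\ref{lem:out} and Proposition~\ref{prop:first} give $\|R_Vb\|_{\cM(\h,Y)}\les1$. Since $R_V=\cP-R_V\cQ$, the $O(1)$ bound follows from Lemma~\ref{lem:par}.

For $n\ge4$ we improve the parametrix. Take a smooth $\varphi$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$, and set
$$
\xi(x)=\sum_j\varphi\Big(\frac1N\log\frac\rho{|x-x_j|}\Big),\qquad\theta=\chi-\xi .
$$
In the $j$th ball, $\theta$ is supported where $2\rho_1\le|x-x_j|\le4\rho$. This annulus is covered by $O(N)$ dyadic cubes containing no center. So on each ball
\begin{equation}\label{cap}
\|\xi\|_n+\|\nabla\xi\|_n+\|\Delta\xi\|_{n/2}+\|V\theta\|_{n/2}\les N^{\frac2n-1}+(N\tau)^{\frac2n}\les\eps .
\end{equation}
From $(-\Delta-z)y=zG_0F$ we obtain $(H-z)(\cP F+\theta y)=F+\cQ'F$, where
\begin{multline*}
\cQ'F=-z\chi(G_V-G_0)F+[\Delta,\chi]\big(R^\flat-R_0-G_V+G_0\big)F\\
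-z\xi G_0F+[\Delta,\xi]y+V\theta y .
\end{multline*}
The first line has $\tn\cdot_2$ norm $O(\eps\tn F_p)$. This follows from Lemma~\ref{lem:zero}, and from \eqref{ell} and Lemma~\ref{lem:small} applied to $R^\flat-R_0=-R_0V^\flat R^\flat$.

The second line obeys the same bound. To see this, use \eqref{cap} on each ball with the embeddings $H^1\subset L^{p'}$ and $H^3\subset L^{2n/(n-4)}$, the last space being $L^\infty$ if $n=4$. Then sum the squares over the balls and apply \eqref{ell}. In the same way, $\tn{\xi y}_{p'}\les\tn{\nabla(\xi y)}_2\les\eps\tn F_p$. The theorem now follows from \eqref{par} and
$$
(R_V-R_0)F=(\cP F-R_0F+\chi y)-\xi y-R_V\cQ'F .\qedhere
$$
\end{proof}

\section{Scales of the second kind}\label{sec:second}

At these scales $H$ may have very narrow resonances, and $X_0$ must be enlarged. We prove the following for all $n\ge3$.

\begin{theorem}\label{thm:second}
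At a scale of the second kind there is a conjugation invariant $X\supset X_0$ with $\dim X\le L$ such that, for $I=[1,4]$,
$$
\|R_V-R_0\|_{\cM(X^\perp,L^{p'}/X)}\les\eps .
$$
\end{theorem}

We compare $H$ with an absorbing operator. For $\eta>0$ and $\phi\in\h$ let
$$
\tR(z)=(H-ib-z)^{-1},\qquad A(z)=1+ib\tR(z)b:\h\to\h,\qquad a_z(\phi)=\Re\la A(z)\phi,\phi\ra .
$$
The operators $\tR$, $A$ and $\Re A=\frac12(A+A^*)$ are symmetric for the bilinear pairing $\int uv$. The resolvent identity gives
\begin{equation}\label{resid}
A^{-1}=1-ibR_Vb,\qquad R_V=\tR-i\tR bA^{-1}b\tR .
\end{equation}
Let $u=\tR\phi$. Then $(H-z)u=A\phi$ and $\Im\la u,\phi\ra=\|bu\|_2^2+\eta\|u\|_2^2$. It follows that
\begin{equation}\label{flux}
\|bu\|_2\le\|\phi\|_2,\qquad\|A\phi\|_2^2+\eta\|u\|_2^2=a_z(\phi)\le\|\phi\|_2^2 .
\end{equation}
Lemma~\ref{lem:out} therefore gives $\|\tR b\|_{\cM(\h,Y)}\le L$. It also gives
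$$
(1-\chi)u=R_0\Phi_z\phi,\qquad\Phi_z\phi=g-V^\flat(1-\chi)u,
$$
with $\|g\|_2+\|(1-\chi)u\|_{p'}\le L\|\phi\|_2$. Since $\frac1r=\frac2n+\frac{1-\vt}2+\frac\vt{p'}$, H\"older's inequality shows that
\begin{equation}\label{Phi}
\|\Phi_z\phi\|_r\le L\big(\|\phi\|_2+\|\phi\|_2^\vt\|u\|_2^{1-\vt}\big).
\end{equation}
The next lemma depends on the power of $\|u\|_2$ here being less than one.

\begin{lemma}\label{lem:two}
The function $A$ extends norm continuously to $\overline\Omega$. If $e\in[1,4]$, $0<\delta\le\frac12$ and $z,z'\in[e-\delta,e+\delta]+i[0,\delta]$, then for unit vectors $\phi,\psi\in\h$,
\begin{gather}
a_{z'}(\phi)+\delta\le L(a_z(\phi)+\delta),\label{harn}\\
|\la(A(z)-A(z'))\phi,\psi\ra|\le L\delta^\vt\big[(a_z(\phi)+\delta)(a_z(\psi)+\delta)\big]^{\frac{1-\vt}2}.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Let $u=\tR\phi$ and $v=\tR\bar\psi$. Then
$$
-i\la A'\phi,\psi\ra=\int uv=\int(2\chi-\chi^2)uv+\int(R_0^2\Phi_z\phi)\,\Phi_z\bar\psi .
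$$
By symmetry $a_z(\bar\psi)=a_z(\psi)$. Hence Lemma~\ref{lem:KRS}, \eqref{flux} and \eqref{Phi} give
\begin{equation}\label{diff}
|\la A'\phi,\psi\ra|\le L\eta^{\vt-1}\big[(a_z(\phi)+\eta)(a_z(\psi)+\eta)\big]^{\frac{1-\vt}2}.
\end{equation}
In particular $\|A'\|\le L\eta^{\vt-1}$, which gives the extension. Taking $\psi=\phi$ shows that the gradient of $(a_z(\phi)+\eta)^\vt$ is at most $L\eta^{\vt-1}$.

Join $z$ to $z'$ by two vertical segments and a horizontal segment at height $\delta$. The integral of $\eta^{\vt-1}$ along this path is $O(\delta^\vt)$, which proves \eqref{harn}. Inserting \eqref{harn} into \eqref{diff} and integrating along the same path proves \eqref{two}.
\end{proof}

We need two more facts in order to invert $A$. The first is that, for $\eta,s>0$ and $\Lambda=\Re A+s$,
\begin{equation}\label{accr}
\|\Lambda^{1/2}A^{-1}\Lambda^{1/2}\|\le\big(1+\sqrt{s\|A^{-1}\|}\big)^2 .
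\end{equation}
Indeed, put $S=(\Re A)^{1/2}$ and $T=A^{-1}$. Then $T^*S^2T=TS^2T^*=\Re T$. So $\|ST\|^2$ and $\|TS\|^2$ are at most $\|T\|$, and $\|STS\|^2\le\|STS\|$. The left side of \eqref{accr} is at most $\|STS\|+\sqrt s(\|ST\|+\|TS\|)+s\|T\|$. The second fact is quantitative compactness.

\begin{lemma}\label{lem:comp}
For $0<\alpha<1$ there is a closed subspace $\fn_\alpha\subset\h$ of codimension at most $L\alpha^{-n}$ on which $\|R_V(i)\phi\|_2\le\alpha\|\phi\|_2$. The same holds for $R_0(i)$.
\end{lemma}

\begin{proof}
Suppose $\|bR_V(-i)f\|_2>\alpha\|f\|_2$ for all nonzero $f$ in some subspace. Then $u=R_V(-i)f$ satisfies $\la Hu,u\ra\le\|f\|_2^2<\alpha^{-2}\|bu\|_2^2$. The CLR inequality for $V-\alpha^{-2}b$ bounds the dimension of that subspace by $L\alpha^{-n}$. So $R_V(i)b$ has at most $L\alpha^{-n}$ singular values greater than $\alpha$.
\end{proof}

\begin{prop}\label{prop:inv}
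Let $E\in[1,4]$ and $0<\eta\le1$.
\begin{enumerate}[i)]
\item There is $L_1=M^C$ such that, if $0<d\le1$ and $\|1_{(E-d,E+d)}(H)b\|^2\le\frac1{3L_1}$, then $\|A(z)^{-1}\|\le L/(d+\eta)$.
\item There is a set $\cE\subset[1,4]$ of at most $L$ points, independent of $z$, such that $\|A(z)^{-1}\|\le L/\dist(z,\cE)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Young's inequality we can choose $L_1$ so that the right side of \eqref{two} is at most
$$
\tfrac18\big[(a_z(\phi)+L_1\delta)(a_z(\psi)+L_1\delta)\big]^{1/2}.
$$
Put $\sigma=d/(3L_1)$ and $z_1=E+i\sigma$. If $\eta\ge\sigma$, then i) follows from $\|A^{-1}\|\le1+1/\eta$. Suppose $\eta<\sigma$. By \eqref{resid} and the spectral theorem,
$$
\sigma\|A(z_1)^{-1}\|\le\sigma+\frac1{3L_1}+\frac\sigma d\le\frac1{L_1}.
$$
Let $\Lambda=\Re A(z_1)+L_1\sigma$. Then \eqref{accr} and \eqref{two} give
$$
\|\Lambda^{1/2}A(z_1)^{-1}\Lambda^{1/2}\|\le4,\qquad\|\Lambda^{-1/2}(A(z)-A(z_1))\Lambda^{-1/2}\|\le\tfrac18 .
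$$
A Neumann series yields $\|\Lambda^{1/2}A(z)^{-1}\Lambda^{1/2}\|\le8$. Hence $\|A(z)^{-1}\|\le24/d$, which proves i).

For ii), let $P_\alpha$ be the orthogonal projection of $\h$ onto $\fn_\alpha^\perp$. The measure
$$
\mu(\omega)=\|1_\omega(H)R_V(i)P_\alpha\|_{HS}^2
$$
has total mass at most $L\alpha^{-n}$. For $\omega\subset[1,4]$ we have $\|1_\omega(H)b\|\le5(\alpha+\mu(\omega)^{1/2})$. Take $\alpha^2=1/(300L_1)$. Choose a set $\cE\supset\{1,2,3,4\}$ of at most $L$ points such that each component of $[1,4]\setminus\cE$ has $\mu$-measure at most $\alpha^2$. If $E\notin\cE$, apply i) with $d=\dist(E,\cE)$. If $E\in\cE$, use $\|A^{-1}\|\le1+1/\eta$.
\end{proof}

We turn to the outer factors in \eqref{resid}. For $e\in\cE$, let $\h_{e,\delta}$ be $\h$ with the Hilbert norm $(a_e(\phi)+\delta\|\phi\|_2^2)^{1/2}$.

\begin{lemma}\label{lem:holder}
We have $\|\tR^2b\|_{\cM(\h,Y)}\le L\eta^{-1+\gamma}$. In particular $\Psi_e=\lim_{\eta\to0}\tR(e+i\eta)b$ exists as an operator from $\h$ to $Y$. If $0<\eta\le\delta\le\frac12$ and $I=[e-\delta,e+\delta]$, then
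\begin{equation}\label{holder}
\|\tR b-\Psi_e\|_{\cM(\h_{e,\delta},Y)}\le L\delta^{\frac1{2n}} .
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for $f(E)\in L^2(\R^n)$,
\begin{equation}\label{glue}
\tn{\tR f}_Y\le L\big(\tn{R_0(1-\chi)f}_{p'}+\tn{bf}_2\big).
\end{equation}
Let $v=R^\flat(1-\chi)f$. By Lemma~\ref{lem:small}, the right side of \eqref{glue} controls $\tn v_{p'}$, and hence also $\tn{bv}_2$. We have
$$
\tR f=(1-\chi)v+\tR\big[(2\chi-\chi^2)f-[\Delta,\chi]v+ib(1-\chi)v\big].
$$
By \eqref{cac}, the bracket lies in $\h$ and has norm $O(\|bf\|_2+\|bv\|_2)$. This proves \eqref{glue}.

Apply \eqref{glue} to $f=\tR\phi$. Then $R_0(1-\chi)f=R_0^2\Phi_z\phi$, and $\Phi_z\phi=bg+wg'$ with $\|g\|_2+\|g'\|_2\le L\|\phi\|_2$. Lemma~\ref{lem:W} with $W=b$ and $W=w$ gives the first claim.

Next let $z_0=e+i\delta$, and apply \eqref{glue} to $f=(z-z_0)\tR(z_0)\phi$. Then
$$
\tR f=(\tR(z)-\tR(z_0))\phi,\qquad R_0(1-\chi)f=(R_0(z)-R_0(z_0))\Phi_{z_0}\phi,
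$$
and $\|bf\|_2\le2\delta^{1/2}\|\phi\|_{\h_{e,\delta}}$. By \eqref{flux}, \eqref{Phi} and \eqref{harn}, Lemma~\ref{lem:free} applies to $\Phi_{z_0}$ on $Z=\h_{e,\delta}$ with $\beta=L\delta^{-1/2}$. This proves \eqref{holder} with $\tR(z_0)b$ in place of $\Psi_e$. In particular,
$$
\|\tR(e+i\delta/2)b-\tR(e+i\delta)b\|_{\h_{e,\delta}\to Y}\le L\delta^{\frac1{2n}}.
$$
The norm of $\h_{e,\delta}$ decreases as $\delta$ decreases. Summing over $\delta,\delta/2,\dots$ therefore gives the same bound for $\Psi_e-\tR(z_0)b$.
\end{proof}

\begin{lemma}\label{lem:X}
For $0<\kappa<1$ there is a conjugation invariant $X\supset X_0$ with $\dim X\le(L/\kappa)^C$ such that, for all $e\in\cE$,
\begin{gather*}
\|\tR b\|_{\cM(\h,L^{p'}/X)}\le\kappa,\qquad\|R_0(i)b\|_{\h\to L^{p'}/X}\le\kappa,\\
\|\Psi_e\phi\|_{L^{p'}/X}\le2\kappa\,a_e(\phi)^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Each bound persists when $X$ is enlarged. So we may treat them in turn, and add complex conjugates at the end.

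By Lemma~\ref{lem:holder}, it suffices to prove the first bound with $\kappa/2$ for $\eta\ge\sigma$, where $\sigma=(\kappa/L)^{C}$. Let $U=\{|z|\le6,\ \eta\ge\sigma/2\}$. On $U$ the operator $\tR$, from $L^2$ to the domain of $H$, has norm $O(\sigma^{-1})$ and Lipschitz constant $O(\sigma^{-2})$. The identity
$$
\tR(z)=\big[1+\tR(z)\,(z-i+ib)\big]R_V(i)
$$
shows that, for unit vectors $\phi\in\fn_\alpha$,
\begin{equation}\label{tiny}
\|\tR\phi\|_2\les\alpha/\sigma .
\end{equation}
Hence $\|\tR\phi\|_Y\les\alpha^{1/2}/\sigma$ by Lemma~\ref{lem:zero}. Add to $X_0$ the spaces $\tR(z)\fn_\alpha^\perp$ for $z$ in an $\alpha$-net of $U$. Then $\|\tR b\|_{\h\to L^{p'}/X}\les\alpha^{1/2}\sigma^{-2}$ on $U$. Cauchy's estimate and \eqref{M1} bound the multiplier norm by $C\alpha^{1/2}\sigma^{-3}$. This is at most $\kappa/2$ for a suitable $\alpha=(\kappa/L)^C$. The second bound follows in the same way from Lemma~\ref{lem:comp} for $R_0(i)$ and Sobolev's inequality.

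For the third, \eqref{two} and \eqref{tiny} give $a_e(\phi)\ge1-L\sigma^\vt-C\alpha/\sigma$ for unit vectors $\phi\in\fn_\alpha$. This exceeds $\frac14$ if $\sigma$ and $\alpha$ are suitable negative powers of $M$. So the spectral subspace of $\Re A(e)$ for $[0,\frac14]$ has dimension at most $L$. Add to $X$ a lift of its image under $\Psi_e$. On the orthogonal complement, use $\|\phi\|_2\le2a_e(\phi)^{1/2}$ and $\|\Psi_e\|_{\h\to L^{p'}/X}\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Take $X$ from Lemma~\ref{lem:X}. The quantities $L$ below do not depend on $\kappa$, or on a second parameter $\delta_0\le\frac14$.

Since $(H-ib-z)\cP=1+\cQ-ib\cP$, we have
$$
(\tR-R_0)F=(\cP F-R_0F+\chi y)-\chi y-\tR(\cQ-ib\cP)F .
$$
By \eqref{ell}, $\chi y=R_0(i)\phi$ with $\phi\in\h$ and $\tn\phi_2\le L\tn F_p$. So \eqref{par} and Lemma~\ref{lem:X} give
$$
\|\tR-R_0\|_{\cM(X^\perp,L^{p'}/X)}\le C\eps+L\kappa .
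$$

By \eqref{resid} it remains to bound $\tR bA^{-1}b\tR$. The factor $b\tR$ is the transpose of $\tR b$. The middle factor acts on a Hilbert space, so we may cut it off to any measurable set of energies. By Proposition~\ref{prop:inv}, the energies with $\dist(z,\cE)>\delta_0$ contribute at most $L\kappa^2/\delta_0$.

Group the other energies according to the nearest point $e\in\cE$. In one group, let $\delta(E)$ be the least number in $2^{\mathbb Z}$ that is at least $|z-e|$, and put
$$
\Lambda(E)=\Re A(e)+\delta(E),\qquad m(E)=\tR(z)b\,\Lambda(E)^{-1/2}.
$$
With $m^t$ denoting the transpose,
$$
\tR bA^{-1}b\tR=m\,\big(\Lambda^{1/2}A^{-1}\Lambda^{1/2}\big)\,m^t .
$$
We have $\Lambda\le L(\Re A(z)+\delta)$ by \eqref{harn}, and $\delta\|A^{-1}\|\le L$ by Proposition~\ref{prop:inv}. So \eqref{accr} bounds the middle factor by $L$.

Now split $m=\Psi_e\Lambda^{-1/2}+(\tR b-\Psi_e)\Lambda^{-1/2}$. By Lemma~\ref{lem:X}, modulo $X$ the first term is a fixed operator of norm at most $2\kappa$ composed with the contraction $(\Re A(e))^{1/2}\Lambda^{-1/2}$. For the second term, apply \eqref{holder} on each level set of $\delta(E)$ and sum. This gives
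$$
\|m\|_{\cM(\h,L^{p'}/X)}\le2\kappa+L\delta_0^{\frac1{2n}} .
$$
There are at most $L$ groups, so
$$
\|R_V-R_0\|_{\cM(X^\perp,L^{p'}/X)}\le C\eps+L\big(\kappa+\kappa^2/\delta_0+\delta_0^{1/n}\big).
$$
Choose first $\delta_0$ and then $\kappa$ to be suitable negative powers of $M$.
\end{proof}

\section{The Schr\"odinger and wave evolutions}\label{sec:evol}

We now undo the rescaling and combine the two kinds of scales.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the sum of $X_0$ and the spaces given by Theorem~\ref{thm:second} at the scales of the second kind. There are at most $L$ such scales, so $\dim X\le L$. Regard $m(z)=R_V(z)-R_0(z)$ as an operator from $X^\perp$ to $L^{p'}/X$. Put $\eps'=\eps$ if $n\ge4$ and $\eps'=1$ if $n=3$. Theorems~\ref{thm:first} and \ref{thm:second} give
\begin{equation}\label{dyad}
\|m\|_{\cM(X^\perp,L^{p'}/X)}\les\eps'
\end{equation}
for $I=[k^2,4k^2]$, $k\in2^{\mathbb Z}$ and $0<\eta\le k^2$. By conjugation, $\|m(z)\|\les\eps'$ whenever $0<|\eta|\le E/4$.

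By \eqref{sob} and duality, each $F\in X_0^\perp$ can be written as $H_+^{1/2}f$ with $\|f\|_2\les\|F\|_p$. For two such functions,
$$
\la R_V(z)F_1,F_2\ra=\la H_+(H_+-z)^{-1}f_1,f_2\ra .
$$
So $m$ is analytic off $[0,\infty)$ and bounded on the sector $\{|\eta|\ge E/4\}\setminus\{0\}$. By the Phragm\'en--Lindel\"of principle, $\|m(z)\|\les\eps'$ on this sector as well. Cauchy's estimate then gives $\|m'(z)\|\les\eps'/\dist(z,[0,\infty))$. By \eqref{M1}, the bound \eqref{dyad} now holds for every $\eta>0$ and every interval $I=\pm[k^2,4k^2]$.

Let $\Delta_I$ be the Fourier projections in time onto these intervals. The Littlewood--Paley theorem for $L^p$-valued functions \cite{Bou} and Minkowski's inequality give, since $p\le2$,
$$
\sum_I\|\Delta_IF\|^2_{L^2_tL^p_x}\le\Big\|\Big(\sum_I|\Delta_IF|^2\Big)^{1/2}\Big\|^2_{L^2_tL^p_x}\les\|F\|^2_{L^2_tL^p_x}.
$$
For $F_1,F_2\in C_c^\infty(\R;X^\perp)$, we sum \eqref{dyad} by Cauchy--Schwarz and obtain
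$$
\Big|\int_\R\la m(E+i\eta)\widehat F_1(E),\widehat F_2(E)\ra\,dE\Big|\les\eps'\|F_1\|_{L^2_tL^p_x}\|F_2\|_{L^2_tL^p_x}.
$$
The dual of $L^{p'}/X$ is $X^\perp$. Using \eqref{laplace} and letting $\eta\to0$, we get \eqref{inh} with the constant $C\eps'$. For $n\ge4$ we remove the factor $C$ from \eqref{res} and \eqref{inh} by starting with $\eps/C$.

Finally, for $F\in C_c^\infty(\R;X^\perp)$ and $n\ge4$,
$$
\Big\|\int e^{isH}F(s)\,ds\Big\|_2^2=2\Re\int\la\Gamma_VF,F\ra\,dt\le2\Re\int\la\Gamma_0F,F\ra\,dt+2\eps\|F\|_{L^2_tL^p_x}^2 .
$$
The first term on the right is at most $S_n^2\|F\|^2_{L^2_tL^p_x}$, and \eqref{hom} follows by duality. The case $n=3$ is the same.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Suppose \eqref{hom} holds with a constant $C_0$, and let $\Pi$ be the orthogonal projection of $L^2$ onto $1_UX$. Then $\|(1-\Pi)1_Uu\|_2\le|U|^{1/n}\|u\|_{L^{p'}/X}$. By Bessel's inequality, any orthonormal $\psi_1,\dots,\psi_m\in H^1$ satisfy
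\begin{equation}\label{count}
\frac1T\int_0^T\sum_j\|e^{-itH}\psi_j\|_{L^2(U)}^2\,dt\le\dim X+\frac{C_0|U|^{2/n}}T\,m .
\end{equation}
Take $X$ from Theorem~\ref{thm:main} with $\eps=\frac12$, and put $T=32C_0|U|^{2/n}$. If $c$ is small, Duhamel's formula shows that each norm on the left is at least $\frac14$. Hence $m\le32\dim X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wave}]
Let $\Pi$ be the orthogonal projection onto $WX\subset L^2$, and let $B=(1-\Pi)W$. Then $B$ vanishes on $X$ and $B^*$ maps $L^2$ into $X^\perp$. By Theorem~\ref{thm:main} and \eqref{free}, $\|BR_V(z)B^*\|\les\|W\|_n^2$. By Stone's formula, the measure $\omega\mapsto B1_\omega(H)B^*$ is at most $C\|W\|_n^2$ times Lebesgue measure. In particular $B$ annihilates all eigenfunctions, so $B=BP_+$. For compact intervals $\omega\subset(0,\infty)$, a change of variables gives
$$
\|BH_+^{-1/4}1_\omega(H_+^{1/2})\|^2\les\|W\|_n^2|\omega| .
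$$
By Kato's smoothness criterion \cite[Theorem XIII.25]{RS4}, this bound implies
$$
\int_\R\|Be^{itH_+^{1/2}}P_+f\|_2^2\,dt\les\|W\|_n^2\|H_+^{1/4}f\|_2^2 .
$$
Apply this to the two half-waves that make up $P_+u$.
\end{proof}

\section{Subspaces associated with $-\Delta+V$}\label{sec:spec}

We first construct $X_0$, and then examine how small $X$ can be.

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
Write the form of $H$ on $\dot H^1$ as $q(u,v)=\la(1+T)u,v\ra_{\dot H^1}$, where $T=G_0V$ is compact and self-adjoint. Let $X_1$ be the span of the eigenvectors of $T$ whose eigenvalues have modulus at least $\eps$. Let $X_2$ be the negative spectral subspace of $H$, and put $X_0=X_1+X_2$. The CLR inequality for $V$ and for $\pm2V/\eps$ gives $\dim X_0\le L$.

If $F\in X_0^\perp$, then $G_0F$ is orthogonal to $X_1$ in $\dot H^1$. On this complement $\|T\|\le\eps$, so $G_VF=(1+T)^{-1}G_0F$ has the stated properties.

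The $q$-orthogonal projection onto $X_2$ is continuous on $\dot H^1$, and on $H^1$ it equals the spectral projection. By density, $q\ge0$ on its kernel. This kernel contains $G_VF$, since $q(G_VF,\cdot)=\la F,\cdot\ra$. For $u\in H^1$ let $u_+=1_{[0,\infty)}(H)u$. The Cauchy--Schwarz inequality for $q$ gives
$$
|\la F,u\ra|=|q(G_VF,u_+)|\le\la F,G_VF\ra^{1/2}\|H_+^{1/2}u\|_2\les\|F\|_p\|H_+^{1/2}u\|_2 .
$$
Taking the supremum over $F$ proves \eqref{sob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Take $\eps=\frac12$, and replace $X_1$ in the last proof by $\ker(1+T)$. By the Fredholm alternative, Lemma~\ref{lem:zero} then holds for $X_0=X_{\min}$ with constants depending on $V$. At every scale, Lemmas~\ref{lem:out} and \ref{lem:par} give, for $I=[1,4]$,
$$
\|R_V\|_{\cM(X_{\min}^\perp,L^{p'}/X_{\min})}\le C_V\big(1+\sup_z\|bR_V(z)b\|\big).
$$
At scales of the first kind the supremum is $O(1)$ by Proposition~\ref{prop:first}. Consider one of the finitely many other scales. For $V\in L^{n/2}$ the operator $H$ has no positive eigenvalues \cite{IJ}. So the measures $\mu$ in the proof of Proposition~\ref{prop:inv} have no atoms in $(0,\infty)$. It follows that $\|1_{(E-d,E+d)}(H)b\|\to0$ as $d\to0$, uniformly in $E\in[1,4]$. Part i) of that proposition and \eqref{resid} show that the supremum is finite. The argument of Section~\ref{sec:evol} now gives all three estimates.

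Conversely, suppose that \eqref{hom} holds with some constant. Then $X$ clearly contains every eigenfunction. By \eqref{laplace} and Cauchy--Schwarz,
$$
\|u\|_{L^{p'}/X}\le C_V\eta^{-1/2}\|(H-i\eta)u\|_2
$$
on the domain of $H$. Let $\psi\in\dot H^1$ solve $H\psi=0$. Take $\eta=R^{-2}$ and $u=\varphi(x/R)\psi$, where $\varphi\in C_c^\infty$ equals $1$ near the origin. Since $\nabla\psi$ and $\psi/|x|$ belong to $L^2$, the right side tends to zero as $R\to\infty$. Hence $\psi\in X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
i) Let $n=3$ and $V=-\frac{\pi^2}41_{|x|<1}$. There is a positive radial resonance equal to $1/|x|$ for $|x|\ge1$. So $H\ge0$, and this resonance spans the radial part of $X_{\min}$. Choose a real $f\in C_c^\infty(0,\infty)$ with $\int f=0$ and $c=\int f(s)e^{-s}\,ds\ne0$. Put $F_k(x)=k^{3/2}f(k|x|)/|x|$. For small $k$ these functions lie in $X_{\min}^\perp$. Their $L^p$ norm is independent of $k$, and they tend weakly to zero as $k\to0$.

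The Green function of the radial half-line problem at energy $-k^2$ is, for $s,s'>1$,
$$
\frac1{2k}\big(e^{-k|s-s'|}+\sigma(k)e^{-k(s+s')}\big).
$$
For $V=0$ we have $\sigma=-1$. For our $V$, the regular solution has logarithmic derivative $O(k^2)$ at $s=1$. Matching it to $e^{ks}+\sigma e^{-ks}$ gives $\sigma(k)\to1$. Therefore
$$
\la(R_V(-k^2)-R_0(-k^2))F_k,F_k\ra\to4\pi c^2 .
$$
Given a finite dimensional $X$, weak convergence lets us change $F_k$ by $o(1)$ in $L^p$ so that it lies in $X^\perp\cap X_{\min}^\perp$. By Theorem~\ref{thm:min} this does not affect the limit. So the supremum over $z$ of the left side of \eqref{res} has a positive lower bound independent of $X$.

ii) Let $R$ be large, $\ell=3\log R$, and $V=4\cdot1_{R<|x|<R+\ell}$. Then $\mu\sim R^{n-1}\log R$. By the min-max principle, the Dirichlet realization of $H$ on $U=B(0,R+\ell)$ has $m\gtrsim R^n$ orthonormal eigenfunctions $\psi_j$ with eigenvalues $E_j\le1$. With $\varphi=(|x|-R)_+$,
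$$
\int|\nabla(e^\varphi\psi_j)|^2+(V-E_j-|\nabla\varphi|^2)e^{2\varphi}|\psi_j|^2=0 .
$$
This gives $\|e^\varphi\psi_j\|_{H^1}\les1$. Cutting off $\psi_j$ near $\partial U$ changes it by $O(R^{-3})$ and produces a quasimode of $H$ with error $O(R^{-3})$. Hence $\|e^{-itH}\psi_j\|_{L^2(U)}\ge\frac12$ for $0\le t\le T=R^{5/2}$. Since $|U|^{2/n}/T\to0$, \eqref{count} gives $\dim X\gtrsim R^n$ for large $R$.
\end{proof}

\end{document}
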